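\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}

\title{A nonparametric regression route to minimax score estimation at every order of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimating the score of an unknown density is a basic step in generative modeling, empirical Bayes and semiparametric inference. For sub-Gaussian densities on $\R^d$ with a $\beta$-H\"older score, Wibisono, Wu and Yang found the minimax rate up to logarithmic factors when $\beta\le1$ and left the case $\beta>1$ open. We settle this problem by treating the score as a regression function and minimizing an unbiased estimate of a local least-squares risk. We prove that the minimax risk has exact order $n^{-2\beta/(2\beta+d+2)}$ for every $\beta>0$, with no logarithmic factor and no lower bound on the density. Our estimator runs in nearly linear time and needs only an upper bound on $\beta$. It satisfies an oracle inequality at every density of finite Fisher information, and it is locally minimax at every density with a uniformly smooth score. As a consequence we obtain exact rates under a bound on the $q$th moment, which change form at $q=2\beta d/(d+2)$.
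\end{abstract}

\section{Introduction}

We study estimation of the score $s=\nabla\log f$ of a density $f$ on $\R^d$ from independent observations $X_1,\dots,X_n\sim f$. An estimator $\hat s$ is judged by its risk
\begin{equation}\label{eq-risk}
R(\hat s;f)=E\int|\hat s(x)-s(x)|^2f(x)\,dx .
\end{equation}
This problem arises in several areas. Score-based generative models use an estimated score to drive a sampler \citep{SongErmon2019}. In empirical Bayes, Tweedie's formula writes the posterior mean in terms of the marginal score, and \eqref{eq-risk} becomes the regret \citep{Efron2011,JiangZhang2009}. In semiparametric regression, the score of the errors determines the efficient estimating equation \citep{Bickel1982,Feng2024}.

What separates this problem from ordinary curve estimation is that $s=\nabla f/f$ is a ratio. If $f$ is bounded away from zero on a compact domain, it is enough to estimate $f$ and $\nabla f$. Classical theory \citep{Stone1982} then suggests that a score with $\beta$ derivatives can be estimated at the rate $n^{-\gamma}$, where
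\begin{equation}\label{eq-gamma}
\gamma=\frac{2\beta}{2\beta+d+2}.
\end{equation}
No density on $\R^d$ is bounded away from zero, however, and the score is typically largest where observations are scarcest.

The usual remedy is the regularized plug-in estimator
\begin{equation}\label{eq-plugin}
\frac{\nabla\hat f_h(x)}{\max\{\hat f_h(x),\rho\}},
\end{equation}
where $\hat f_h$ is a kernel density estimator and $\rho>0$ is small. The strongest general result is due to \citet{Wibisono2024}, who analyzed \eqref{eq-plugin} with a Gaussian kernel using empirical Bayes techniques. For sub-Gaussian $f$ and a $\beta$-H\"older score with $\beta\le1$, they showed that the minimax rate is $n^{-\gamma}$ up to logarithmic factors. When $\beta=1$ their upper bound carries the factor $(\log n)^{d/(d+4)}$. They stated the optimal rate for $\beta>1$ as an open question.

Other work reaches higher smoothness in different settings. \citet{Dou2024} obtain sharp rates for densities that are bounded below on an interval, and \citet{Bonis2026} analyze risk minimization under derivative constraints on a compact domain. \citet{Lewis2025} treat univariate log-concave densities, up to logarithmic factors. \citet{Zhang2024} and \citet{FuLee2025} allow sub-Gaussian tails, but they estimate the score of a Gaussian convolution of $f$. To our knowledge the question on $\R^d$ has remained open.

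Two obstacles stand in the way of extending \eqref{eq-plugin}. The first concerns smoothness. A higher-order kernel takes negative values, so $\hat f_h$ loses the mixture structure on which the empirical Bayes analysis depends. The second concerns the tails. A single bandwidth pays the same variance in every region that contains data, which costs logarithmic factors under sub-Gaussian tails and more under heavy tails.

We avoid both obstacles by never estimating $f$. Our starting point is the idea of \citet{BarbehennZhao2022}, who recast the Gaussian sequence problem as a regression with unobserved responses and minimized an unbiased estimate of its risk over a constrained class. Applying this idea locally gives three results. First, we prove an oracle inequality at every density of finite Fisher information (Theorem \ref{thm-oracle}). Second, we answer the question of \citet{Wibisono2024}: the minimax risk has exact order $n^{-\gamma}$ for every $\beta>0$ (Theorem \ref{thm-light}). This also removes the logarithmic gap in the Lipschitz case. Finally, we show that the local minimax risk at a smooth density $f$ has exact order $\int\min\{f,\,n^{-\gamma}f^{1-\gamma}\}$ (Theorem \ref{thm-local}), which yields the rates for heavy tails (Theorem \ref{thm-heavy}). One estimator attains all of these bounds.

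\section{A Local Regression Framework}

Throughout, $\sqrt f$ belongs to the Sobolev space $H^1(\R^d)$. We set $s=\nabla f/f$ where $f>0$ and $s=0$ elsewhere, so the Fisher information $I(f)=\int|s|^2f$ is finite. We write $P(A)=\int_Af$, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor.

If the pairs $(X_i,s(X_i))$ were available, we could fit $s$ by local polynomial regression. The responses are not available, but they enter the squared error only linearly. Integration by parts gives Stein's identity
\begin{equation}\label{eq-stein}
E\{\phi(X)s(X)\}=-E\{\nabla\phi(X)\}
\end{equation}
for every continuously differentiable $\phi$ with compact support. Therefore, for a smooth vector field $g$ and a smooth, compactly supported weight $\omega\ge0$,
\begin{equation}\label{eq-ure}
\hat R_\omega(g)=\frac1n\sum_{i=1}^n\left\{\omega(X_i)|g(X_i)|^2+2\operatorname{div}(\omega g)(X_i)\right\}
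\end{equation}
is unbiased for $\int\omega|g-s|^2f$, up to a term that does not involve $g$.

The criterion \eqref{eq-ure} has a long history. With $\omega=1$ it is the criterion of \citet{Cox1985} and \citet{Hyvarinen2005}. For Gaussian mixtures it is equivalent to the unbiased risk estimate of \citet{Stein1981}, a connection that \citet{Ghosh2025} use to obtain fast empirical Bayes rates. Local polynomial estimators based on \eqref{eq-stein} were studied pointwise by \citet{Strahl2018} and \citet{PinkseSchurter2023}. Our contribution is a safeguarded version whose integrated risk can be controlled however small or irregular $f$ is.

\citet{BarbehennZhao2022} observed that such a criterion is easily overfit, because a function can take any slope at the data without changing its values there. They prevented this by bounding the total variation of the derivative. We instead use polynomials on small cubes, whose derivatives are controlled by their values.

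The simplest case is a constant $g$ with $\omega(y)=w\{(y-x)/h\}$. The minimizer of \eqref{eq-ure} is then $\nabla\hat f_h(x)/\hat f_h(x)$ for the kernel $w$, which is \eqref{eq-plugin} without its regularization. Raising the polynomial degree reduces the bias while the weights stay nonnegative. The resulting bias depends on the smoothness of $s$ and not on that of $f$.

\section{Regression via Constrained Local Risk Minimization}
\label{section-fixed}

Fix a degree $k\ge0$ and a continuously differentiable $w:\R^d\to[0,1]$ that equals one on $[-1/2,1/2]^d$ and vanishes outside $(-1,1)^d$. Let $\Pi(z)$ be the vector of the $\kappa$ monomials of degree at most $k$, and let $\mathcal P_k$ be the polynomial vector fields of degree at most $k$. A \emph{cube of level} $j\ge0$ is a half-open dyadic cube $Q$ of side $h=2^{-j}$. If $x_Q$ is its center, put
\[
Q^*=x_Q+h[-1,1)^d,\qquad w_Q(x)=w\Big(\frac{x-x_Q}h\Big),\qquad \Pi_Q(x)=\Pi\Big(\frac{x-x_Q}h\Big).
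\]
Each point lies in $2^d$ of the sets $Q^*$ of a given level.

Write $g=\Theta^\top\Pi_Q$ for a $\kappa\times d$ matrix $\Theta$. Then $n\hat R_{w_Q}(g)=\operatorname{tr}(\Theta^\top\hat G_Q\Theta)-2\operatorname{tr}(\Theta^\top\hat b_Q)$, where
\[
\hat G_Q=\sum_{i=1}^n(w_Q\Pi_Q\Pi_Q^\top)(X_i),\qquad \hat b_Q=-\sum_{i=1}^n\nabla(w_Q\Pi_Q)(X_i),
\]
and $\nabla$ denotes the Jacobian. The minimizer $\hat G_Q^{-1}\hat b_Q$ is unstable when the mass in $Q^*$ lies close to the zero set of a polynomial. Proposition \ref{prop-gram} shows that this requires a large score. Let $\lambda_*$ be the smallest eigenvalue of $\int_{[-1/2,1/2]^d}\Pi\Pi^\top$, and set $\lambda=2^{-d-3}\lambda_*$ and $\delta=(\lambda/\kappa)^{1/2}$.

\begin{proposition}\label{prop-gram}
If $h^2\int_{Q^*}|s|^2f\le\delta^2P(Q^*)$, then the smallest eigenvalue of $\int_Q\Pi_Q\Pi_Q^\top f$ is at least $\lambda P(Q^*)$.
\end{proposition}

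The proposition compares the design with the mass of the cube, and not with a fixed floor. This suggests a safeguard that makes the same comparison in the sample. Let $N_Q$ be the number of observations in $Q^*$, and define
\begin{equation}\label{eq-local}
\hat g_Q=\begin{cases}
(\hat G_Q^{-1}\hat b_Q)^\top\Pi_Q&\text{if }N_Q\ge1\text{ and }\lambda_{\min}(\hat G_Q)\ge\lambda N_Q/4,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Discarding ill-conditioned local fits is a familiar device in regression \citep{AudibertTsybakov2007}. Let $\hat s_j$ equal $\hat g_Q$ on each cube $Q$ of level $j$. Its bias is described by
\begin{equation}\label{eq-bias}
B_Q=\inf_{g\in\mathcal P_k}\int_{Q^*}|s-g|^2f+\int_{Q^*}|s|^2\,1(2h|s|>\delta)f .
\end{equation}

\begin{theorem}\label{thm-fixed}
There is a constant $C$, depending only on $d$, $k$ and $w$, such that for every $f$ with $I(f)<\infty$, every $n\ge1$ and every $j\ge0$,
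\[
R(\hat s_j;f)\le C\sum_{Q\text{ of level }j}\left[B_Q+h^{-2}\min\{P(Q^*),n^{-1}\}\right].
\]
\end{theorem}

This is the familiar bound for piecewise polynomial regression with noise level $1/h$, with one extra term. That term, the second in \eqref{eq-bias}, accounts for places where $f$ changes by more than a constant factor within a distance $h$. It is at most $(2h/\delta)^{2\beta}\int_{Q^*}|s|^{2\beta+2}f$ for any $\beta>0$. A moment of the score thus replaces the lower bound on the density.

\section{Removing the Bandwidth with Regional Selection}

The best bandwidth depends on the smoothness of $s$ and on the amount of data nearby. We select it separately on each unit cube, using the method of \citet{Lepski1991} in the empirical norm. From now on $K$ denotes a cube of level zero. Put
\[
v_j=\frac{2^{j(d+2)}}n,\qquad
\hat\Delta_K(j,j')=\frac1n\sum_{i:X_i\in K}|\hat s_j(X_i)-\hat s_{j'}(X_i)|^2 .
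\]
For a constant $A$, our estimator is
\begin{equation}\label{eq-estimator}
\hat s=\hat s_{\hat\jmath_K}\text{ on }K,\qquad
\hat\jmath_K=\min\{j\ge0:\hat\Delta_K(j,j')\le Av_{j'}\text{ for all }j'>j\}.
\end{equation}
The proof of Theorem \ref{thm-oracle} shows that all comparisons with $2^{j'd}\ge n$ pass automatically. Only $O(\log n)$ levels are needed, so for fixed $d$ and $k$ the fit takes $O(n\log^2n)$ operations. Let
\[
\bar B_j(K)=\sup_{j'\ge j}\ \sum_{Q\subset K\text{ of level }j'}B_Q .
\]

\begin{theorem}\label{thm-oracle}
There are constants $A$ and $C$, depending only on $d$, $k$ and $w$, such that for every $f$ with $I(f)<\infty$ and every $n\ge1$, the estimator \eqref{eq-estimator} satisfies
\[
R(\hat s;f)\le C\sum_K\min\left[\int_{K^*}(1+|s|^2)f,\ \inf_{j\ge0}\{\bar B_j(K)+v_j\}\right].
\]
\end{theorem}

We use this value of $A$ from now on. No logarithm is lost in the selection, because the stochastic error at level $j$ is a sum over $2^{jd}$ cubes and is tightly concentrated. The first entry of the minimum makes the bound summable over the infinitely many regions that contain no data.

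To turn the theorem into rates, let $\beta>0$ and $r=\lceil\beta\rceil-1$. For an $r$ times continuously differentiable vector field $g$, define
\[
[g]_\beta=\sup_{0<|x-y|\le1}\frac{|\nabla^rg(x)-\nabla^rg(y)|}{|x-y|^{\beta-r}},
\]
and let $[g]_{\beta,K}$ be the same supremum over $x,y\in K^*$. Restricting to $|x-y|\le1$ only enlarges the classes below. Whenever we bound $[s]_\beta$ or $[s]_{\beta,K}$, it is understood that $f>0$ and that $\log f$ is $r+1$ times continuously differentiable. With $\gamma$ as in \eqref{eq-gamma}, put
\[
\psi_n(u)=\min\{u,\ n^{-\gamma}u^{1-\gamma}\},\qquad u\ge0 .
\]

\begin{corollary}\label{cor-holder}
Let $0<\beta\le k+1$ and $\mu_K=\int_{K^*}(1+[s]_{\beta,K}^2+|s|^{2\beta+2})f$. Then
\[
R(\hat s;f)\le C\sum_K\psi_n(\mu_K),
\]
where $C$ depends only on $d$, $k$, $w$ and $\beta$.
\end{corollary}

The rate is therefore $n^{-\gamma}$ as soon as $\sum_K\mu_K^{1-\gamma}$ is finite. Both the score and its local H\"older constants may be unbounded.

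\section{Minimax Rates}
\label{section-rates}

In this section $0<\beta\le k+1$, and infima are over all estimators $\tilde s$. The constants $c$ and $C$, and those implied by $\asymp$, depend only on $d$, $k$, $w$, $\beta$ and the class parameters $L$ and $q$. They do not depend on $n$ or $f$.

\subsection{Risk at a Single Density}

Write $\|g\|_\beta=[g]_\beta+[g]_{\min(\beta,1)}$, and let $\mathcal H_\beta(L)$ be the densities with $\|s\|_\beta\le L$. This class places no condition on the tails. For $f_0\in\mathcal H_\beta(L)$ with score $s_0$, consider the neighborhood
\[
\mathcal N(f_0)=\left\{f:\ f_0/2\le f\le2f_0,\ \ \sup_x|s(x)-s_0(x)|\le1,\ \ \|s-s_0\|_\beta\le1\right\}.
\]

\begin{theorem}\label{thm-local}
Let $\Psi_n(f)=\int\psi_n\{f(x)\}\,dx$. For every $f_0\in\mathcal H_\beta(L)$ and $n\ge1$,
\[
c\,\Psi_n(f_0)\le\inf_{\tilde s}\sup_{f\in\mathcal N(f_0)}R(\tilde s;f)\le\sup_{f\in\mathcal N(f_0)}R(\hat s;f)\le C\,\Psi_n(f_0).
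\]
\end{theorem}

The functional $\Psi_n$ has a direct interpretation. Near $x$ the effective sample size is $nf(x)$, so the attainable squared error there is $\min[1,\{nf(x)\}^{-\gamma}]$. Averaging this error under $f$ gives $\Psi_n(f)$.

\subsection{Light-Tailed Setting}

Let $\mathcal G_\beta(L)$ be the densities such that
\[
[s]_\beta\le L,\qquad I(f)\le L,\qquad E\exp(|X-x_0|^2/L^2)\le2\ \text{ for some }x_0\in\R^d .
\]
Only the highest derivative of the score is constrained, so this class also includes densities such as $f(x)\propto\exp(-|x|^4)$ when $\beta\ge3$.

For $\beta\le1$ the bound on $I(f)$ follows from the bound on $[s]_\beta$, after enlarging $L$ (Lemma \ref{lemma-cap}). Each class of \citet{Wibisono2024} is therefore contained in some $\mathcal G_\beta(L)$. For $\beta>1$ some normalization is necessary. The density $N(\theta,\epsilon^2I_d)$ has $[s]_\beta=0$, and two values of $\theta$ at distance $\epsilon n^{-1/2}$ force a risk of order $1/(n\epsilon^2)$.

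\begin{theorem}\label{thm-light}
There is an $L_0=L_0(d,\beta)$ such that for $L\ge L_0$ and all $n\ge1$,
\[
\inf_{\tilde s}\sup_{f\in\mathcal G_\beta(L)}R(\tilde s;f)\ \asymp\ \sup_{f\in\mathcal G_\beta(L)}R(\hat s;f)\ \asymp\ n^{-2\beta/(2\beta+d+2)} .
\]
The upper bound holds for every $L>0$.
\end{theorem}

Since $k$ is arbitrary, this determines the minimax rate for every $\beta>0$ and $d\ge1$. A single choice of $k$ attains it for all $\beta\le k+1$ and all $L$ at once.

\subsection{Heavy-Tailed Setting}

For $q>0$, let $\mathcal M_{\beta,q}(L)$ be the densities in $\mathcal H_\beta(L)$ with $E|X|^q\le L$.

\begin{theorem}\label{thm-heavy}
Let $q_*=2\beta d/(d+2)$. There is an $L_0=L_0(d,\beta,q)$ such that for $L\ge L_0$ and all $n\ge2$,
\[
\inf_{\tilde s}\sup_{f\in\mathcal M_{\beta,q}(L)}R(\tilde s;f)\ \asymp\ \sup_{f\in\mathcal M_{\beta,q}(L)}R(\hat s;f)\ \asymp\
\begin{cases}
n^{-\gamma},&q>q_*,\\
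(n^{-1}\log n)^{\gamma},&q=q_*,\\
n^{-q/(q+d)},&q<q_*.
\end{cases}
\]
\end{theorem}

For a Lipschitz score $q_*=2d/(d+2)<2$. Thus a bounded second moment already gives the rate $n^{-2/(d+4)}$ in every dimension, and sub-Gaussian tails are not needed. Below the threshold, additional smoothness does not improve the rate. Tail-driven changes of regime are also known in density estimation \citep{GoldenshlugerLepski2014}.

\subsection{Densities with Zeros}

Theorem \ref{thm-oracle} does not require $f$ to be positive, and smoothness can be measured on average. For an integer $\beta\ge1$ and $\xi=\sqrt f\in H^{\beta+1}(\R^d)$, define on $\{f>0\}$
\[
F_\beta=\sum_{l=1}^{\beta+1}\left|\nabla^l\xi/\xi\right|^{2(\beta+1)/l}.
\]

\begin{corollary}\label{cor-zeros}
Let $\beta\le k+1$ be a positive integer and let $\sqrt f\in H^{\beta+1}(\R^d)$. The bound of Corollary \ref{cor-holder} holds with $\mu_K=\int_{K^*}(1+F_\beta)f$. In particular, if $\int(1+|x|)^q(1+F_\beta)f\le L$ for some $q>q_*$, then $R(\hat s;f)\le Cn^{-\gamma}$.
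\end{corollary}

For example, this applies to $f(x)\propto(1-|x|^2)_+^a$ with $a>2\beta+1$, whose score diverges at the boundary of the support.

\section{Discussion}

The difficulty of score estimation on $\R^d$ is usually attributed to division by a small density. We have shown that this division can be avoided by minimizing an unbiased estimate of a local regression risk. The local design can degenerate only where the score is large, and such regions cost no more than the ordinary bias. This gives exact minimax rates at every order of smoothness, for both light and heavy tails.

Our results have limitations. They are stated for fixed $d$, and we have not tracked the dependence of the constants on $d$ or $L$. Adaptation holds only for $\beta\le k+1$. The threshold $A$ that comes out of the proof is conservative, and we report no numerical experiments to calibrate it. Finally, $\hat s$ is piecewise polynomial and need not be a gradient field, so some applications would require a further smoothing step.

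The regression view also suggests extensions. Additive or anisotropic local models could be substituted for $\mathcal P_k$ in \eqref{eq-ure}, with the aim of weakening the curse of dimensionality. We do not know whether they admit an oracle inequality as general as Theorem \ref{thm-oracle}.

\appendix
\section{Proofs}

Up to and including the proof of Theorem \ref{thm-oracle}, constants depend only on $d$, $k$ and $w$. Afterwards they follow the convention of Section \ref{section-rates}. Cubes with $P(Q^*)=0$ almost surely contain no data and contribute nothing, so we ignore them. We write $\operatorname{vol}$ for Lebesgue measure. Note that $|\Pi_Q|^2\le\kappa$ on $Q^*$.

\begin{proof}[Proof of Proposition \ref{prop-gram}]
Let $\xi=\sqrt f$ and let $\bar\xi$ be its average over $Q^*$. We have $|\nabla\xi|^2=|s|^2f/4$, so the Poincar\'e inequality on a cube of side $2h$ gives
\[
\int_{Q^*}(\xi-\bar\xi)^2\le\frac{h^2}{\pi^2}\int_{Q^*}|s|^2f\le\delta^2P(Q^*).
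\]
Since $\lambda_*\le1$, we have $\delta^2\le1/2$, and hence $\bar\xi^2\operatorname{vol}(Q^*)\ge P(Q^*)/2$. For a unit vector $\theta$, the inequality $\xi^2\ge\bar\xi^2/2-(\xi-\bar\xi)^2$ yields
\[
\int_Q(\theta^\top\Pi_Q)^2f\ge\frac{\bar\xi^2}2\,2^{-d}\lambda_*\operatorname{vol}(Q^*)-\kappa\delta^2P(Q^*)\ge2\lambda P(Q^*)-\lambda P(Q^*).\qedhere
\]
\end{proof}

Call $Q$ \emph{regular} if it satisfies the hypothesis of Proposition \ref{prop-gram}, and \emph{steep} otherwise. On a steep cube, the set $\{2h|s|\le\delta\}$ contributes at most a quarter of $\int_{Q^*}|s|^2f$. Therefore
\begin{equation}\label{eq-steep}
\delta^2h^{-2}P(Q^*)\le\int_{Q^*}|s|^2f\le\tfrac43B_Q\qquad\text{if $Q$ is steep.}
\end{equation}

Let $\Phi$ be the finite family consisting of the indicator of $[-1,1)^d$ and the entries of $1_{[-1/2,1/2)^d}\Pi\Pi^\top$, $w\Pi\Pi^\top$ and $\nabla(w\Pi)$. These functions are bounded and vanish outside $[-1,1)^d$. With $\phi_Q(x)=\phi\{(x-x_Q)/h\}$, define
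\[
m_Q=nP(Q^*),\qquad T_Q=\max_{\phi\in\Phi}\Big|\sum_{i=1}^n\{\phi_Q(X_i)-E\phi_Q(X_i)\}\Big|,\qquad \zeta_Q=\frac{T_Q^2}{m_Q+T_Q}.
\]
Put $\epsilon_0=\lambda/(2\kappa)\le1/2$. From the definition of $\zeta_Q$,
\begin{equation}\label{eq-zeta}
T_Q>\epsilon_0m_Q\quad\Longrightarrow\quad \epsilon_0m_Q<T_Q\le(1+\epsilon_0^{-1})\zeta_Q .
\end{equation}

\begin{lemma}\label{lemma-path}
Let $e_Q=B_Q+\zeta_Q/(nh^2)$. There are constants $C_0$ and $C$ such that, for every sample and every cube $Q$:
\begin{enumerate}
\item $\sup_Q|\hat g_Q|\le C_0/h$.
\item $\int_Q|\hat g_Q-s|^2f\le Ce_Q$.
\item Every $g\in\mathcal P_k$ with $\sup_Q|g|\le2C_0/h$ satisfies
\[
\Big|\frac1n\sum_{i:X_i\in Q}|g(X_i)|^2-\int_Q|g|^2f\Big|\le\frac12\int_Q|g|^2f+Ce_Q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $|\hat b_Q|\le CN_Q/h$ and the safeguard in \eqref{eq-local}.

For part 2, part 1 gives
\[
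\int_Q|\hat g_Q-s|^2f\le2\int_{Q^*}|s|^2f+2C_0^2h^{-2}P(Q^*).
\]
If $Q$ is steep, this is at most $CB_Q$ by \eqref{eq-steep}. If $Q$ is regular it is at most $Cm_Q/(nh^2)$, and by \eqref{eq-zeta} this is at most $C\zeta_Q/(nh^2)$ when $T_Q>\epsilon_0m_Q$.

It remains to treat a regular $Q$ with $T_Q\le\epsilon_0m_Q$. Then $m_Q/2\le N_Q\le2m_Q$. Since $w_Q\ge1_Q$, Proposition \ref{prop-gram} gives
\[
\lambda_{\min}(\hat G_Q)\ge\lambda m_Q-\kappa T_Q\ge\lambda m_Q/2\ge\lambda N_Q/4,
\]
so the fit is not discarded. Let $g_Q=\Theta_Q^\top\Pi_Q$ attain the infimum in \eqref{eq-bias}. It is an orthogonal projection of $s$, so
\[
\lambda P(Q^*)|\Theta_Q|^2\le\int_{Q^*}|g_Q|^2f\le\int_{Q^*}|s|^2f\le\delta^2h^{-2}P(Q^*),
\]
and $|\Theta_Q|\le C/h$. By \eqref{eq-stein},
\[
E(\hat b_Q-\hat G_Q\Theta_Q)=n\int w_Q\Pi_Q(s-g_Q)^\top f .
\]
The norm of this matrix is at most $Cn\{P(Q^*)B_Q\}^{1/2}$ by the Cauchy--Schwarz inequality. The deviation of $\hat b_Q-\hat G_Q\Theta_Q$ from its mean has norm at most $CT_Q/h$. Hence
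\[
\int_Q|\hat g_Q-g_Q|^2f\le\kappa P(Q^*)\,\big|\hat G_Q^{-1}(\hat b_Q-\hat G_Q\Theta_Q)\big|^2\le C\Big(B_Q+\frac{T_Q^2}{m_Qnh^2}\Big).
\]
Here $T_Q^2/m_Q\le2\zeta_Q$, and $\int_Q|g_Q-s|^2f\le B_Q$. This proves part 2.

For part 3, write $g=\Theta^\top\Pi_Q$. Equivalence of norms on $\mathcal P_k$ gives $|\Theta|\le C/h$. By \eqref{eq-zeta}, the left side is at most
\[
\kappa|\Theta|^2T_Q/n\le\tfrac12\lambda P(Q^*)|\Theta|^2+C\zeta_Q/(nh^2).
\]
If $Q$ is regular, the first term is at most $\frac12\int_Q|g|^2f$ by Proposition \ref{prop-gram}. If $Q$ is steep, it is at most $CB_Q$ by \eqref{eq-steep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
The functions $\phi_Q$ are bounded and vanish outside $Q^*$, so $ET_Q\le Cm_Q$ and $ET_Q^2\le Cm_Q$. Thus $E\zeta_Q\le\min(ET_Q,\,ET_Q^2/m_Q)\le C\min(m_Q,1)$. Sum part 2 of Lemma \ref{lemma-path} over the cubes of level $j$.
\end{proof}

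\begin{lemma}\label{lemma-conc}
There are constants $A_0$ and $C$ such that for every $K$ the random variable
\[
Z_K=\sum_{j\ge0}4^j\Big(\sum_{Q\subset K\text{ of level }j}\zeta_Q-A_02^{jd}\Big)_+
\]
satisfies $EZ_K\le C$.
\end{lemma}

\begin{proof}
Fix $j$ and put $M=2^{jd}$. Let $\chi_Q(t)=t_+^2/(m_Q+t_+)$. This function is nondecreasing, and $\chi_Q(2t)\le4\chi_Q(t)$. Let $\varphi$ range over the positive and negative parts of the members of $\Phi$, and put $S_{Q,\varphi}=\sum_i\varphi_Q(X_i)$. Then
\begin{equation}\label{eq-split}
\zeta_Q\le4\sum_{\varphi}\sum_{\sigma=\pm1}Y_{Q,\varphi,\sigma},\qquad Y_{Q,\varphi,\sigma}=\chi_Q\{\sigma(S_{Q,\varphi}-ES_{Q,\varphi})\}.
\end{equation}
Since $\operatorname{Var}(S_{Q,\varphi})\le Cm_Q$, Bernstein's inequality gives $\Pr(Y_{Q,\varphi,\sigma}>y)\le e^{-2cy}$ for some $c>0$ and all $y>0$. Therefore $E\exp(cY_{Q,\varphi,\sigma})\le2$.

Divide the cubes of level $j$ in $K$ into at most $2^d$ groups according to the parities of their coordinates. Within a group the sets $Q^*$ are disjoint. Fix a group and a function $\varphi$.

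A random vector is negatively associated if nondecreasing functions of disjoint sets of its coordinates have nonpositive covariance. The vector $(\varphi_Q(X_i))_Q$ has this property, by the zero--one argument of \citet{DubhashiRanjan1998}. Its entries are nonnegative and at most one is nonzero. So two such functions, after subtracting their values at the origin, are nonnegative and have product zero.

We use three facts from \citet{JoagDevProschan1983}. Negative association is preserved by joining independent vectors. It is preserved by applying nondecreasing functions to disjoint sets of coordinates. It implies $E\prod_QH_Q\le\prod_QEH_Q$ when each $H_Q$ is a nonnegative function of coordinate $Q$, and these functions are all nondecreasing or all nonincreasing. By the first two facts the sums $S_{Q,\varphi}$ in the group are negatively associated. By the third, $E\exp(c\sum_QY_{Q,\varphi,\sigma})\le2^M$ for each $\sigma$.

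Apply H\"older's inequality over the boundedly many groups, functions and signs in \eqref{eq-split}. This gives $E\exp(c'\sum_Q\zeta_Q)\le2^M$ for some $c'>0$. With $A_0=2/c'$ and the bound $y_+\le e^{c'y}/c'$,
\[
E\Big(\sum_Q\zeta_Q-A_0M\Big)_+\le2^Me^{-2M}/c'\le e^{-M}/c' .
\]
The lemma follows because $\sum_j4^j\exp(-2^{jd})$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-oracle}]
Fix $K$ and drop it from the notation. Let $e_j$ be the sum of $e_Q$ over the cubes $Q\subset K$ of level $j$, and put
\[
\ell_j=\int_K|\hat s_j-s|^2f,\qquad\Delta(j,j')=\int_K|\hat s_j-\hat s_{j'}|^2f .
\]
For $j<j'$, the difference $\hat s_j-\hat s_{j'}$ is a polynomial bounded by $2C_02^{j'}$ on each cube of level $j'$. Lemma \ref{lemma-path} therefore gives a constant $C_1$ such that
\begin{equation}\label{eq-compare}
\ell_j\le C_1e_j,\qquad\hat\Delta(j,j')\le C_1(e_j+e_{j'}),\qquad\Delta(j,j')\le2\hat\Delta(j,j')+C_1e_{j'} .
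\end{equation}
Take $A=\max\{4C_0^2,\ 4C_1(1+A_0)\}$.

Let $N$ be the number of observations in $K$. Since $\hat\Delta(j,j')\le4C_0^2N4^{j'}/n$, every comparison with $2^{j'd}\ge N$ passes. Hence $\hat\jmath$ is well defined and
\begin{equation}\label{eq-cap}
2^{\hat\jmath d}\le\max(1,N).
\end{equation}

Next, note that $\bar B_j$ is nonincreasing in $j$ and that $\bar B_0\le2^{d+1}\int_{K^*}|s|^2f$. Let $j_*$ be the smallest $j$ with $\bar B_j\le v_j$. For $j<j_*$ we have $\bar B_j\ge\bar B_{j_*-1}>v_{j_*-1}$, and for $j\ge j_*$ we have $v_j\ge v_{j_*}$. Thus
\begin{equation}\label{eq-jstar}
v_{j_*}\le2^{d+2}\inf_{j\ge0}(\bar B_j+v_j).
\end{equation}
By the definition of $Z_K$,
\begin{equation}\label{eq-ej}
e_j\le(1+A_0)v_j+Z_K/n\qquad\text{for all }j\ge j_* .
\end{equation}

Suppose that $\hat\jmath\le j_*$. Then $\hat\Delta(\hat\jmath,j_*)\le Av_{j_*}$, so \eqref{eq-compare} and \eqref{eq-ej} give
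\[
\ell_{\hat\jmath}\le2\Delta(\hat\jmath,j_*)+2\ell_{j_*}\le C(v_{j_*}+Z_K/n).
\]
Suppose instead that $\hat\jmath>j_*$. Level $\hat\jmath-1\ge j_*$ was rejected, so for some $j'\ge\hat\jmath$,
\[
Av_{j'}<\hat\Delta(\hat\jmath-1,j')\le2C_1(1+A_0)v_{j'}+2C_1Z_K/n\le Av_{j'}/2+2C_1Z_K/n .
\]
It follows that $v_{\hat\jmath}\le v_{j'}\le CZ_K/n$, and then $\ell_{\hat\jmath}\le C_1e_{\hat\jmath}\le CZ_K/n$.

Combining the two cases with Lemma \ref{lemma-conc}, \eqref{eq-jstar} and $1/n\le v_{j_*}$, we obtain
\[
E\ell_{\hat\jmath}\le C\inf_{j\ge0}(\bar B_j+v_j).
\]
If $nP(K^*)>1$, the choice $j=0$ bounds the right side by $C\int_{K^*}(1+|s|^2)f$. If $nP(K^*)\le1$, then $E(1+N)^2\le5$. In that case part 1 of Lemma \ref{lemma-path} and \eqref{eq-cap} give
\[
E\ell_{\hat\jmath}\le2\int_K|s|^2f+2C_0^2P(K)\,E(1+N)^{2/d}\le C\int_{K^*}(1+|s|^2)f .
\]
Summing over $K$ completes the proof.
\end{proof}

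\begin{proof}[Proof of Corollary \ref{cor-holder}]
Let $Q\subset K$, so that $Q^*\subset K^*$. The Taylor polynomial of $s$ of degree $r\le k$ at $x_Q$ has error at most $C[s]_{\beta,K}h^\beta$ on $Q^*$. Also $|s|^21(2h|s|>\delta)\le(2h/\delta)^{2\beta}|s|^{2\beta+2}$. Therefore
\begin{equation}\label{eq-biasrate}
\bar B_j(K)\le C2^{-2\beta j}\mu_K,\qquad\int_{K^*}(1+|s|^2)f\le C\mu_K .
\end{equation}
If $n\mu_K<1$, use the first entry of the minimum in Theorem \ref{thm-oracle}. Otherwise use the second, with $j\ge0$ chosen so that $2^{-j}\le(n\mu_K)^{-1/(2\beta+d+2)}<2^{1-j}$. In both cases the contribution of $K$ is at most $C\psi_n(\mu_K)$.
\end{proof}

The function $\psi_n$ is concave and increasing, and for $t\ge1$ it satisfies
\begin{equation}\label{eq-psi}
t^{1-\gamma}\psi_n(u)\le\psi_n(tu)\le t\psi_n(u).
\end{equation}

\begin{lemma}\label{lemma-cap}
Suppose that $[s]_{\min(\beta,1)}\le L$, and let $\psi$ be $\psi_n$ or the identity. Then for every $x$,
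\[
\psi\big\{f(x)e^{|s(x)|/2}\big\}\le C\int_{|z|\le1}\psi\{f(x+z)\}\,dz .
\]
In particular $I(f)\le C$.
\end{lemma}

\begin{proof}
For $|z|\le1$, integrating the score along the segment from $x$ to $x+z$ gives $\log f(x+z)\ge\log f(x)+s(x)^\top z-L$. The set $\{z:|z|\le1,\ s(x)^\top z\ge|s(x)|/2\}$ has volume at least $c>0$. On this set $f(x)e^{|s(x)|/2}\le e^Lf(x+z)$. Apply $\psi$, use $\psi(e^Lu)\le e^L\psi(u)$, and integrate over the set. The last claim follows by taking $\psi$ to be the identity and integrating over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
We begin with the upper bound. Every $f\in\mathcal N(f_0)$ lies in $\mathcal H_\beta(L+1)$ and has $\Psi_n(f)\le2\Psi_n(f_0)$. Let $y_K$ maximize $fe^{|s|/2}$ over the closure of $K^*$. Then $\mu_K\le Cf(y_K)e^{|s(y_K)|/2}$. By \eqref{eq-psi} and Lemma \ref{lemma-cap},
\[
\psi_n(\mu_K)\le C\int_{|z|\le1}\psi_n\{f(y_K+z)\}\,dz .
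\]
The unit balls around the points $y_K$ have bounded overlap, so Corollary \ref{cor-holder} gives $R(\hat s;f)\le C\Psi_n(f)$.

For the lower bound we use Assouad's method \citep{Tsybakov2009}. We first locate a region where $f_0$ varies slowly. Integrating Lemma \ref{lemma-cap} over $x$ and using \eqref{eq-psi},
\[
\int\psi_n(f_0)\,e^{(1-\gamma)|s_0|/2}\le C\Psi_n(f_0)\le C .
\]
So there is a constant $b$ such that $\{|s_0|\le b\}$ carries at least half of $\Psi_n(f_0)$. Choose a finite family $\mathcal K$ of unit cubes that meet this set and together carry at least a quarter of $\Psi_n(f_0)$. On each $K\in\mathcal K$ we have $|s_0|\le C$, and hence $f_0\asymp p_K$, where $p_K=\int_Kf_0$. Let $h_K$ be the power of two with
\[
h_K\le\min\{1,(np_K)^{-1/(2\beta+d+2)}\}<2h_K .
\]
Then
\begin{equation}\label{eq-hk}
np_Kh_K^{2\beta+d+2}\le1,\qquad\sum_{K\in\mathcal K}p_Kh_K^{2\beta}\ge c\sum_{K\in\mathcal K}\psi_n(p_K)\ge c\Psi_n(f_0).
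\end{equation}

Next we construct the alternatives. Fix nonnegative, nonzero, infinitely differentiable functions $\eta_1$ and $\eta_2$ with disjoint supports inside $(-1/2,1/2)^d$. For each $K\in\mathcal K$ and each dyadic $Q\subset K$ of side $h=h_K$, put
\[
u_Q(x)=\epsilon h^{\beta+1}(\eta_1-t_Q\eta_2)\Big(\frac{x-x_Q}h\Big),
\]
where $t_Q$ is chosen so that $\int u_Qf_0=0$. Since $f_0\asymp p_K$ on $K$, we have $t_Q\asymp1$. For a small constant $\epsilon>0$ and $\tau_Q\in\{0,1\}$, the function $f_\tau=f_0(1+\sum_Q\tau_Qu_Q)$ is a density between $f_0/2$ and $2f_0$. Its score is
\[
s_\tau=s_0+\sum_Q\tau_Qa_Q,\qquad a_Q=\nabla\log(1+u_Q).
\]
The chain rule gives $|\nabla^la_Q|\le C\epsilon h^{\beta-l}$ for $0\le l\le r+1$. Treating $|x-y|\le h$ and $|x-y|>h$ separately, we get $\sup|a_Q|+\|a_Q\|_\beta\le C\epsilon$. The supports are disjoint, so at most two summands are involved at any pair of points. Thus $f_\tau\in\mathcal N(f_0)$ when $\epsilon$ is small enough.

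Finally, let $\tau$ and $\tau'$ differ only at $Q$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence and using \eqref{eq-hk},
\[
\mathrm{KL}(f_\tau^{\otimes n}\,\|\,f_{\tau'}^{\otimes n})\le2n\int u_Q^2f_0\le C\epsilon^2np_Kh^{2\beta+d+2}\le1/2
\]
for small $\epsilon$. By Pinsker's inequality the total variation distance is at most $1/2$. For any estimator $\tilde s$,
\[
\int_Q|\tilde s-s_\tau|^2f_0+\int_Q|\tilde s-s_{\tau'}|^2f_0\ge\frac12\int|a_Q|^2f_0\ge c\epsilon^2p_Kh^{2\beta+d}.
\]
So the sum of the expected errors on $Q$ under $f_\tau$ and $f_{\tau'}$ is at least $c\epsilon^2p_Kh^{2\beta+d}$. Average over $\tau$, and sum over the $h_K^{-d}$ cubes in each $K\in\mathcal K$. This gives
\[
\max_\tau R(\tilde s;f_\tau)\ge c\sum_{K\in\mathcal K}p_Kh_K^{2\beta}\ge c\Psi_n(f_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-light}]
We first show that scores in $\mathcal G_\beta(L)$ grow at most polynomially, uniformly over the class. The tail condition gives $\Pr(|X-x_0|\le2L)\ge1/2$. At a level with side $h$, the steep cubes have total probability at most $2^d\delta^{-2}h^2I(f)$. Fix the first level at which $2^d\delta^{-2}h^2L\le1/4$. At most $C$ cubes of this level meet the ball $\{|x-x_0|\le2L\}$, so one of them is regular and has $P(Q)\ge1/C$.

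Let $g=\Theta^\top\Pi_Q$ be the Taylor polynomial of $s$ of degree $r$ at the center of this cube. Since $|\nabla^rs(x)-\nabla^rs(x_Q)|\le L(1+|x-x_Q|)$, we have $|s(x)-g(x)|\le C(1+|x-x_Q|)^{r+1}$ for all $x$. By Proposition \ref{prop-gram},
\[
\lambda P(Q)|\Theta|^2\le\int_Q|g|^2f\le2I(f)+C .
\]
Hence $|\Theta|\le C$, and $|s(x)|\le C(1+|x-x_0|)^{r+1}$ for all $x$.

Together with the tail condition, this gives $\mu_K\le C\exp(-c|x_K-x_0|^2)$. Therefore $\sum_K\mu_K^{1-\gamma}\le C$, and Corollary \ref{cor-holder} yields $R(\hat s;f)\le Cn^{-\gamma}$.

For the lower bound, let $f_0$ be the standard normal density, which has $\|s_0\|_\beta\le2$. Every $f\in\mathcal N(f_0)$ has $f\le2f_0$, $|s(x)|\le|x|+1$ and $[s]_\beta\le2$. So $\mathcal N(f_0)\subset\mathcal G_\beta(L)$ for large $L$. Since $f_0\le1$, we have $\Psi_n(f_0)\ge n^{-\gamma}$. Now apply Theorem \ref{thm-local}.
\end{proof}

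\begin{proof}[Proof of Theorem \ref{thm-heavy}]
Let $\rho=n^{1/(q+d)}$, and note that $q_*=d\gamma/(1-\gamma)$. For $f\in\mathcal M_{\beta,q}(L)$, H\"older's and Markov's inequalities give
\[
\Psi_n(f)\le n^{-\gamma}\Big\{\int(1+|x|)^qf\Big\}^{1-\gamma}\Big\{\int_{|x|\le\rho}(1+|x|)^{-dq/q_*}dx\Big\}^{\gamma}+L\rho^{-q}.
\]
The last integral is $O(1)$ if $q>q_*$, $O(\log n)$ if $q=q_*$, and $O(\rho^{d-dq/q_*})$ if $q<q_*$. In the third case $n^{-\gamma}\rho^{\gamma(d-dq/q_*)}=\rho^{-q}=n^{-q/(q+d)}$. In the first two cases $\rho^{-q}\le n^{-\gamma}$. The upper bounds now follow from Theorem \ref{thm-local}.

For the lower bounds, let $\nu_1(x)\propto\exp\{-(1+|x|^2)^{1/2}\}$ and $\nu_t(x)=t^{-d}\nu_1(x/t)$ for $t\ge1$. There are constants $C_l$, not depending on $t$, with $|\nabla^l\nu_t|\le C_l\nu_t$. Every mixture $f_0=\sum_i\pi_i\nu_{t_i}$ inherits these inequalities, so $\|s_0\|_\beta$ is bounded by a constant depending only on $d$ and $\beta$. Moreover, $\int|x|^qf_0\le C\sum_i\pi_it_i^q$, and $f_0\ge c\pi_it_i^{-d}$ on $\{|x|\le t_i\}$.

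In each case below $\sum_i\pi_it_i^q\le2$, so $\mathcal N(f_0)\subset\mathcal M_{\beta,q}(L)$ for large $L$. By Theorem \ref{thm-local} it suffices to bound $\Psi_n(f_0)$ from below.

If $q>q_*$, take $f_0=\nu_1$. Then $\Psi_n(f_0)\ge cn^{-\gamma}$.

If $q<q_*$, put weight $\rho^{-q}$ on $\nu_\rho$ and the rest on $\nu_1$. Then $f_0\ge c/n$ on $\{|x|\le\rho\}$, so $\Psi_n(f_0)\ge c\rho^d/n=cn^{-q/(q+d)}$.

If $q=q_*$, let $J=\lceil\log_2n/\{2(q+d)\}\rceil$. Put weight $2^{-iq}/J$ on $\nu_{2^i}$ for $i=1,\dots,J$, and the rest on $\nu_1$. On the shell $\{2^{i-1}<|x|\le2^i\}$ we have $f_0\ge c2^{-i(q+d)}/J\ge c/n$. Since $(q+d)(1-\gamma)=d$, each shell contributes at least $cn^{-\gamma}J^{\gamma-1}$. Hence $\Psi_n(f_0)\ge cn^{-\gamma}J^\gamma\ge c(n^{-1}\log n)^\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-zeros}]
It suffices to verify \eqref{eq-biasrate}. We have $|s|^{2\beta+2}\le CF_\beta$, so only the first term of \eqref{eq-bias} needs a new argument. Fix $Q$, write $p=P(Q^*)$, and let $\|\cdot\|$ be the norm of $L^2(Q^*)$. Define $\Lambda\ge0$ by $\Lambda^{2\beta+2}=p^{-1}\int_{Q^*}F_\beta f$.

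The weak derivatives of $\xi$ vanish almost everywhere on $\{\xi=0\}$. Hence $\int_{Q^*}|s-g|^2f=\|2\nabla\xi-g\xi\|^2$, and Jensen's inequality gives $\|\nabla^l\xi\|\le\Lambda^lp^{1/2}$ for $1\le l\le\beta+1$. We must find $g\in\mathcal P_k$ such that
\begin{equation}\label{eq-goal}
\|2\nabla\xi-g\xi\|\le Ch^\beta\Lambda^{\beta+1}p^{1/2}.
\end{equation}
Let $c_0\le1$ be a small constant. If $h\Lambda>c_0$, then $g=0$ satisfies \eqref{eq-goal}.

Suppose that $h\Lambda\le c_0$. Let $U$ be the polynomial of degree at most $\beta$ for which all derivatives of $\xi-U$ of orders $0,\dots,\beta$ have mean zero on $Q^*$. Repeated use of the Poincar\'e inequality gives
\[
\|\nabla^l(\xi-U)\|\le Ch^{\beta+1-l}\Lambda^{\beta+1}p^{1/2},\qquad0\le l\le\beta .
\]
Put $a=\{p/\operatorname{vol}(Q^*)\}^{1/2}$. By the triangle inequality and equivalence of norms on polynomials, $|\nabla^lU|\le C\Lambda^la$ on $Q^*$ for $1\le l\le\beta+1$.

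The mean of $U$ equals the mean of $\xi$. As in the proof of Proposition \ref{prop-gram}, this lies between $a/\sqrt2$ and $a$ when $c_0$ is small. The oscillation of $U$ is at most $Ch\Lambda a$. So for small $c_0$ we have $a/2\le U\le2a$ on $Q^*$, and therefore $|\nabla^l(\nabla U/U)|\le C\Lambda^{l+1}$ for $0\le l\le\beta$.

Let $g$ be the Taylor polynomial of $2\nabla U/U$ of degree $\beta-1\le k$ at $x_Q$. On $Q^*$ it satisfies $|g|\le C\Lambda$ and $|2\nabla U/U-g|\le Ch^\beta\Lambda^{\beta+1}$. Now \eqref{eq-goal} follows from
\[
2\nabla\xi-g\xi=2\nabla(\xi-U)+(2\nabla U/U-g)U+g(U-\xi).
\]
For the last claim of the corollary, H\"older's inequality gives
\[
\sum_K\mu_K^{1-\gamma}\le\Big\{\sum_K(1+|x_K|)^q\mu_K\Big\}^{1-\gamma}\Big\{\sum_K(1+|x_K|)^{-dq/q_*}\Big\}^{\gamma}\le C.\qedhere
\]
\end{proof}

\end{document}
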